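\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\pla}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Rat}{\mathrm{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Optimal distinguishers for Planted Clique via contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Planted Clique problem asks an algorithm to tell the random graph $G(n,1/2)$ from $G(n,1/2,k)$, in which about $k$ random vertices have been made into a clique. The \emph{Planted Clique Hypothesis} says that for $k=n^{1/2-\Omega(1)}$, no efficient test has advantage above $1/4$. We give short, self-contained proofs of two consequences of this hypothesis, both due to Nagda and Raghavendra.
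\begin{itemize}
\item \textbf{Low-degree polynomials are optimal.} Every efficient test has advantage at most $(1+o(1))\,k^2/(\sqrt{\pi}n)$, the value attained by counting edges.
\item \textbf{Cliques can be hidden much better.} For each constant $D$, some efficiently sampleable distribution on graphs with a $k$-clique holds all efficient tests to advantage $o(n^{-D})$.
\end{itemize}
Both follow from one inequality: under the hypothesis, planting a clique raises the mean of an efficient $[0,1]$-valued statistic by at most a factor of $8$, up to a negligible additive error. Its proof needs only Chernoff bounds and Doob's maximal inequality. It replaces the anticoncentration analysis of the original argument, together with the appeal to an earlier hardness amplification theorem.
\end{abstract}

\section{Introduction}

Let $\nul=G(n,1/2)$ be the uniform distribution over graphs on $[n]$. To sample from the planted distribution $\pla_k=G(n,1/2,k)$, put each vertex in a set $S$ independently with probability $k/n$, draw a graph from $\nul$, and add all edges inside $S$. A \emph{test} is a randomized algorithm $A$ that maps graphs to $\{\pm1\}$. Its \emph{advantage} for a pair of distributions $(\pla,\nul)$ is
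\[
\Adv^{(\pla,\nul)}(A)=\Bigl|\E_{\pla}[A]-\E_{\nul}[A]\Bigr|.
\]
Our only unproved assumption is the following, in the form used in \cite{NR25}.

\begin{conjecture}[Planted Clique Hypothesis]\label{conj}
If $\alpha>0$, $k=n^{1/2-\alpha}$, and $A$ is a polynomial time test, then $\Adv^{(\pla_k,\nul)}(A)\le 1/4$ for all large $n$.
\end{conjecture}

The constant $1/4$ is far from the performance of known tests. Comparing the number of edges with $\frac12\binom n2$ gives advantage $(1+o(1))\,k^2/(\sqrt\pi n)$. Hirahara and Shimizu \cite{HS24} deduced from the hypothesis that this cannot be improved by a polynomial factor, and Nagda and Raghavendra \cite{NR25} deduced that even the constant is optimal. The purpose of this paper is to give a simpler proof of the latter result.

\paragraph{Low-degree polynomials.}
Write $\F_{\le d}$ for the polynomials of degree at most $d$ in the edge variables. The \emph{low-degree advantage} is
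\[
\Rat^{(\pla,\nul)}[\F_{\le d}]=\sup_{0\ne g\in\F_{\le d}}\frac{\E_\pla[g]-\E_\nul[g]}{\E_\nul[g^2]^{1/2}}.
\]
The main theorem of \cite{NR25} says that it bounds the advantage of every efficient test. We state it together with its sharp numerical form.

\begin{theorem}[\cite{NR25}]\label{thm:main}
Assume Conjecture~\ref{conj}. Fix $\alpha>0$ and $d\ge1$, and let $k=n^{1/2-\alpha}$. Every polynomial time test $A$ satisfies
\[
\Adv^{(\pla_k,\nul)}(A)\le(1+o(1))\,\frac{k^2}{\sqrt\pi\,n}
\qquad\text{and}\qquad
\Adv^{(\pla_k,\nul)}(A)\le(1+o(1))\,\Rat^{(\pla_k,\nul)}[\F_{\le d}].
\]
\end{theorem}

Nagda and Raghavendra derive this from a statement about noisy versions of perturbed planted distributions, which we also prove. The \emph{vertex-resampling chain} $M_p$ marks each vertex independently with probability $p$, keeps the graph induced on the marked vertices, and resamples all other pairs uniformly. Throughout, $d'$ is the least number of vertices that $d+1$ distinct edges can touch, so $d'\ge\sqrt d$. The degree-$\le d$ part of a function $f$ is denoted $f_{\le d}$.

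\begin{theorem}[{\cite[Section 7.1]{NR25}}]\label{thm:perturb}
Assume Conjecture~\ref{conj}. Fix $0<\alpha<\beta$ and $d\in\mathbb N$, and let $K=n^{1/2-\alpha}$ and $p=n^{\alpha-\beta}$. Let $A$ be a polynomial time test, and let $f(G)=\E[A(G)]$. For all large $n$ and every distribution $\pla'$ on graphs, $\pla^*=M_p(\pla')$ satisfies
\[
\Adv^{(\pla^*,\nul)}(A)\le \Var_\nul(f_{\le d})^{1/2}\cdot\Rat^{(\pla^*,\nul)}[\F_{\le d}]+10\,p^{d'}\left\|\frac{d\pla'}{d\pla_K}\right\|_\infty .
\]
The same holds if the chain starts by randomly permuting the vertices.
\end{theorem}

\paragraph{A hard-core distribution.}
The second main result of \cite{NR25} is that a different way of planting defeats edge counting and every other efficient test.

\begin{theorem}[\cite{NR25}]\label{thm:hardcore}
Assume Conjecture~\ref{conj}. Fix $0<\alpha<1/2$ and $D\in\mathbb N$. There is a distribution $\pla^*$, sampleable in polynomial time and supported on graphs with a clique of size at least $n^{1/2-\alpha}$, such that $\Adv^{(\pla^*,\nul)}(A)=o(n^{-D})$ for every polynomial time test $A$.
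\end{theorem}

The original construction goes through linear programming duality and stochastic gradient descent. Ours is explicit: we reweight the planted distribution by the reciprocal of its low-degree likelihood ratio.

\paragraph{Contiguity.}
We obtain all three theorems from the following inequality. It says that whatever an efficient algorithm rarely sees under $\nul$, it also rarely sees under $\pla_k$.

\begin{theorem}\label{thm:contig}
Assume Conjecture~\ref{conj}. Fix $\alpha,c>0$ and a randomized polynomial time algorithm $C$ with outputs in $[0,1]$. For all large $n$ and every $k\le n^{1/2-\alpha}$,
\[
\E_{\pla_k}[C]\le 8\,\E_{\nul}[C]+n^{-c}.
\]
\end{theorem}

We use no lemma of \cite{NR25} or \cite{HS24}. The paper \cite{NR25} also contains two theorems for abstract distinguishing problems and an unconditional moment-matching theorem, which serve there as intermediate steps. Our route bypasses them, and we do not reprove them.

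\subsection{Related Work}

\paragraph{Optimal distinguishers.}
We keep the central idea of \cite{NR25}, which is to apply vertex resampling to the high-degree part of a test, and we estimate the resulting function by sampling as they do. What changes is the rest of the argument. They prove that this function is anticoncentrated under the planted distribution, using a lift to a product space, a subspace decomposition, Bonami's lemma, global hypercontractivity \cite{KLLM21}, and the Paley--Zygmund inequality. This yields a test of small constant advantage, which they amplify by citing \cite{HS24}. Theorem~\ref{thm:contig} replaces all of these steps.

Nagda and Wein \cite{NW26} recently developed the approach of \cite{NR25} for Gaussian models. They replace anticoncentration by a direct use of Paley--Zygmund, and they state the expectation that this idea also simplifies the Planted Clique proof. Their argument compares second moments of low-degree polynomials under the two distributions, rounds to a one-sided test, and then boosts that test. Theorem~\ref{thm:contig} is closest to their boosting step. Because it applies to expectations and loses only a constant factor, we need neither the moment comparison nor the rounding. Corollary~\ref{cor:ldlr} is in the spirit of their computational Neyman--Pearson lemma.

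\paragraph{Hardness amplification.}
Amplifying a Planted Clique algorithm by embedding its input in a larger random graph is an idea of Hirahara and Shimizu \cite{HS23,HS24}. Lemma~\ref{lem:embed} is a sampling lemma of the kind they use, and its proof is the counting argument familiar from Yao's amplification of one-way functions \cite{Yao82} and from direct product theorems \cite{IJKW10}. We claim no novelty for that argument. Our contribution is to combine it with a vertex-exposure martingale to get Theorem~\ref{thm:contig}, and to observe that this inequality suffices for the theorems above.

\paragraph{The low-degree method.}
See \cite{Hop18,KWB19} for background on the low-degree likelihood ratio. A computational analogue of contiguity was introduced by Li (see \cite{Li26} and the references there), who derives it from the low-degree conjecture. Here it comes from the Planted Clique Hypothesis by a reduction.

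\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} outlines the argument. Theorem~\ref{thm:contig} is proved in Section~\ref{sec:contig}, and the other three theorems in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
A graph is a point $G\in\Omega=\{\pm1\}^{\binom{[n]}2}$, where $+1$ denotes an edge. We write $G[U]$ for the subgraph induced on $U$, and $G[j]$ for the subgraph induced on $[j]$. For $S\subseteq[n]$, let $\pla_S$ be the distribution in which all pairs inside $S$ are edges and the other pairs are independent and uniform. Thus $\pla_k$ is a mixture of the distributions $\pla_S$. A function on $\Omega$ is \emph{symmetric} if it is invariant under permutations of the vertices.

\paragraph{Probability.}
We use three textbook inequalities.
\begin{itemize}
\item (Chernoff) If $Z$ is binomial, then $\Pr[Z\le\frac12\E Z]\le e^{-\E Z/8}$, and $\Pr[Z\ge2u]\le e^{-u/3}$ for every $u\ge\E Z$.
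\item (Hoeffding) An average of $\ell$ independent $[0,1]$-valued variables is within $\eps$ of its mean except with probability $2e^{-2\ell\eps^2}$.
\item (Doob) A nonnegative martingale with mean $\mu$ ever exceeds $\lambda\mu$ with probability at most $1/\lambda$.
\end{itemize}

\paragraph{Boolean functions.}
Norms are taken under $\nul$. For a set $I$ of pairs, let $\chi_I(G)=\prod_{e\in I}G_e$, and let $v(I)$ be the number of vertices that $I$ touches. The $\chi_I$ form an orthonormal basis. We write $\hat f(I)=\E_\nul[f\chi_I]$, $f_{\le d}=\sum_{|I|\le d}\hat f(I)\chi_I$, and $f_{>d}=f-f_{\le d}$.

The mean of $\chi_I$ under $\pla_S$ is $1$ if $S$ contains every vertex touched by $I$, and $0$ otherwise. Hence $\E_{\pla_k}[\chi_I]=(k/n)^{v(I)}$, and the \emph{low-degree likelihood ratio}
\begin{equation}\label{eq:ldlr}
L_{k,d}=\sum_{|I|\le d}(k/n)^{v(I)}\chi_I
\qquad\text{satisfies}\qquad
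\E_{\pla_k}[f_{\le d}]=\E_\nul[L_{k,d}\,f]\quad\text{for all }f.
\end{equation}
For Theorem~\ref{thm:hardcore} only, we need the hypercontractive inequality \cite[Theorem 9.21]{OD14}: if $g\in\F_{\le d}$ and $r\ge2$, then $\|g\|_r\le(r-1)^{d/2}\|g\|_2$.

\paragraph{Vertex resampling.}
Let $T_pf(G)=\E_{H\sim M_p(G)}[f(H)]$.

\begin{fact}\label{fact:noise}
We have $M_p(\pla_K)=\pla_{pK}$, and $\|T_pf_{>d}\|_2\le p^{d'}\|f\|_2$ for every $f$.
\end{fact}
\begin{proof}
If the input is drawn from $\pla_S$ and $U$ is the marked set, the output is distributed as $\pla_{S\cap U}$. This gives the first claim. Next, $T_p\chi_I=p^{v(I)}\chi_I$, because $\chi_I$ is preserved when all vertices touched by $I$ are marked and has mean zero otherwise. Since $|I|>d$ implies $v(I)\ge d'$, Parseval's identity gives the second claim.
\end{proof}

\paragraph{Algorithms.}
As in \cite{NR25}, algorithms may toss coins of bias $p=n^{-\rho}$ for a constant $\rho$. Theorems~\ref{thm:main} and~\ref{thm:hardcore} need only rational biases and rational $\rho$. Fair coins simulate these with exponentially small error, which we ignore.

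\section{Technical Overview}\label{sec:overview}

Let $f:\Omega\to[-1,1]$ be the mean output of an efficient test. The contribution of $f_{\le d}$ to the advantage is given by \eqref{eq:ldlr}, so the task is to show that $\E_{\pla_k}[f_{>d}]$ is small.

\paragraph{Step 1: Using contiguity.}
Following \cite{NR25}, put $g=T_pf_{>d}$ and $K=k/p$, where $p$ is polynomially small but $K$ is still in the hard regime. The function $|g|$ is nonnegative and can be estimated efficiently, so Theorem~\ref{thm:contig} applies to it. Up to a negligible error,
\[
\Bigl|\E_{\pla_k}[f_{>d}]\Bigr|=\Bigl|\E_{\pla_K}[g]\Bigr|\le\E_{\pla_K}|g|\le8\,\E_\nul|g|\le8\,p^{d'}.
\]
For $d=1$ and a suitable $p$, this is already $o(k^2/n)$.

\paragraph{Step 2: Proving contiguity.}
Suppose that planting an $s$-clique greatly increases the mean of a statistic $h\ge0$. The increase may come from rare graphs, so evaluating $h$ on the input need not give a good test. Instead, we reveal the input one vertex at a time and track the average of $h$ over uniformly random completions.

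Under $\nul$ this average is a nonnegative martingale, so it is unlikely ever to grow much. If the input has a clique much larger than $s$, then at some early time exactly $s$ clique vertices have been revealed. A random completion is then a graph with a planted $s$-clique, of which we have fixed only a small part. Fixing so little usually leaves the mean of $h$ large, and the test detects this.

\section{Contiguity from the Planted Clique Hypothesis}\label{sec:contig}

For $h:\Omega\to[0,1]$ and $0\le j\le n$, define
\[
h_j(G)=\E_{H\sim\nul}\bigl[h(H)\bigm| H[j]=G[j]\bigr].
\]
This depends only on $G[j]$. If $S\subseteq[j]$, then under $\pla_S$ the pairs not contained in $[j]$ are still independent and uniform. So $h_j$ is also the conditional expectation of $h$ under $\pla_S$, given the first $j$ vertices.

\begin{lemma}\label{lem:embed}
Let $h:\Omega\to[0,1]$ be symmetric, let $S\subseteq[j]$ and $t\ge0$, and let $m$ be a positive integer with $mj\le n$. If $\E_{\pla_S}[h]>2t+e^{-m/16}$, then $\Pr_{\pla_S}[h_j>t]>1/2$.
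\end{lemma}

\begin{proof}
Let $H\sim\pla_S$, and suppose that $\theta=\Pr[h_j(H)\le t]$ is at least $1/2$. Choose disjoint sets $U_1,\dots,U_m\subseteq[n]\setminus S$ of equal size, with $U_1=[j]\setminus S$. Let $\pi_i$ be a permutation that swaps $U_1$ with $U_i$ and fixes all other vertices, with $\pi_1$ the identity. Put
\[
Z_i=\one\{h_j(\pi_iH)\le t\},\qquad Z=Z_1+\dots+Z_m.
\]
The variable $Z_i$ depends only on $H[S\cup U_i]$. Two of these subgraphs share only the pairs inside $S$, which are constant, so the $Z_i$ are independent. As $\pi_iH\sim\pla_S$, the sum $Z$ is binomial with mean $m\theta$.

By the symmetry of $h$, and then by conditioning on $H[j]$,
\[
\E[h(H)Z_i]=\E[h(H)Z_1]=\E[h_j(H)Z_1]\le t\theta .
\]
Splitting according to whether $Z\le m\theta/2$ now gives
\[
\E[h(H)]\le\Pr[Z\le m\theta/2]+\frac{2}{m\theta}\,\E[h(H)Z]\le e^{-m/16}+2t,
\]
contrary to the assumption.
\end{proof}

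\subsection{Proof of Theorem~\ref{thm:contig}}

We may assume that $\alpha<1/2$ and that $c$ is an integer. Randomly permuting the input of $C$ changes neither side of the inequality, so we may also assume that $h(G)=\E[C(G)]$ is symmetric. Then $\E_{\pla_S}[h]$ depends only on $s=|S|$; call it $a_s$. Set
\[
\mu=\E_\nul[h]=h_0,\qquad \eps=n^{-c-1},\qquad t=4\mu+10\eps,\qquad m=\lceil\log^2n\rceil,\qquad K=n^{1/2-\alpha/2}.
\]

\paragraph{The test $B$.} On input $G$:
\begin{enumerate}
\item For each $0\le j\le n$, compute an estimate $\tilde h_j$ of $h_j(G)$ by averaging $C$ over $n/\eps^2$ independent uniform completions of $G[j]$.
\item Output $+1$ if $\max_j\tilde h_j>4\tilde h_0+5\eps$, and $-1$ otherwise.
\end{enumerate}
This takes polynomial time. By Hoeffding's inequality, all estimates are within $\eps$ with probability $1-o(1)$, uniformly in $G$. When they are, $B$ outputs $-1$ if $\max_jh_j(G)\le4\mu$, and outputs $+1$ if $\max_jh_j(G)>t$.

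\paragraph{Behavior under $\nul$.}
The sequence $h_0(G),\dots,h_n(G)$ is a nonnegative martingale with mean $\mu$. Doob's inequality gives $\Pr_\nul[B=1]\le1/4+o(1)$.

\paragraph{Behavior under $\pla_K$.}
Suppose that
\begin{equation}\label{eq:bad}
a_s>2t+e^{-m/16}\qquad\text{for some integer }0\le s\le2n^{1/2-\alpha}.
\end{equation}
Let $X$ be the planted set of $G\sim\pla_K$. The number of its elements among the first $\lfloor n/m\rfloor$ vertices is binomial with mean $(1+o(1))K/m=\omega(n^{1/2-\alpha})$. With probability $1-o(1)$, this number is at least $2n^{1/2-\alpha}$. Condition on any such $X$.

The count $|X\cap[j]|$ starts at $0$ and grows in steps of at most one. So there is a $j\le n/m$, determined by $X$, for which $S=X\cap[j]$ has exactly $s$ elements. The subgraph $G[j]$ has the same law as under $\pla_S$, and Lemma~\ref{lem:embed} shows that $h_j(G)>t$ with probability more than $1/2$. Hence $\Pr_{\pla_K}[B=1]\ge1/2-o(1)$.

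\paragraph{Conclusion.}
For every $n$ at which \eqref{eq:bad} holds, we have shown that $\Adv^{(\pla_K,\nul)}(B)\ge1/2-o(1)$. Neither $B$ nor the $o(1)$ term depends on $s$. By Conjecture~\ref{conj} with exponent $\alpha/2$, condition \eqref{eq:bad} therefore fails for all large $n$.

If $k\le n^{1/2-\alpha}$, the planted set of $\pla_k$ has more than $2n^{1/2-\alpha}$ elements with probability at most $\exp(-n^{1/2-\alpha}/3)$. Averaging $a_s$ over its size, we get for large $n$
\[
\E_{\pla_k}[h]\le8\mu+20\eps+e^{-m/16}+\exp(-n^{1/2-\alpha}/3)\le8\mu+n^{-c}.
\]
This proves Theorem~\ref{thm:contig}.\qed

\section{Proof of the Main Theorems}\label{sec:main}

We assume Conjecture~\ref{conj} throughout this section.

\subsection{The Central Estimate}

\begin{lemma}\label{lem:central}
Fix $\alpha,\rho>0$ and $d\in\mathbb N$, and let $p=n^{-\rho}$. Let $A$ be a randomized polynomial time algorithm with outputs in $[-1,1]$, and let $f(G)=\E[A(G)]$. For all large $n$ and every $K\le n^{1/2-\alpha}$,
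\[
\E_{\pla_K}|T_pf_{>d}|\le10\,p^{d'}.
\]
\end{lemma}

\begin{proof}
Let $g=T_pf_{>d}$. Given $G$, draw $H\sim M_p(G)$ and $H'\sim\nul$ independently, and compute
\[
Y=A(H)-A(H')\sum_{|I|\le d}\chi_I(H')\chi_I(H).
\]
Given $H$, the mean of $Y$ is $f(H)-f_{\le d}(H)$, so $\E[Y]=g(G)$. Also $|Y|\le W$, where $W=1+\dim\F_{\le d}=O(n^{2d})$.

Let $C(G)=|Y_1+\dots+Y_\ell|/(\ell W)\in[0,1]$, where the $Y_i$ are independent copies of $Y$ and $\ell$ is a polynomial in $n$ large enough that $W/\sqrt\ell\le p^{d'}/8$. The average of the $Y_i$ has mean $g(G)$ and standard deviation at most $W/\sqrt\ell$, so
\[
|g(G)|\le W\E[C(G)]\le|g(G)|+p^{d'}/8\qquad\text{for every }G.
\]
Apply Theorem~\ref{thm:contig} to $C$, with $c$ large enough that $Wn^{-c}\le p^{d'}$:
\[
\E_{\pla_K}|g|\le W\E_{\pla_K}[C]\le8W\E_\nul[C]+p^{d'}\le8\,\E_\nul|g|+2p^{d'}.
\]
Finally, $\E_\nul|g|\le\|g\|_2\le p^{d'}$ by Fact~\ref{fact:noise}.
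\end{proof}

It follows that, to an efficient algorithm, $\pla_k$ looks as if its density were $L_{k,d}$.

\begin{corollary}\label{cor:ldlr}
Fix $0<\rho<\alpha$ and $d\in\mathbb N$, and let $A$ and $f$ be as in Lemma~\ref{lem:central}. For all large $n$ and every $k\le n^{1/2-\alpha}$,
\[
\Bigl|\E_{\pla_k}[f]-\E_\nul[L_{k,d}\,f]\Bigr|\le10\,n^{-\rho d'}.
\]
\end{corollary}

\begin{proof}
Let $p=n^{-\rho}$ and $K=k/p\le n^{1/2-(\alpha-\rho)}$. By \eqref{eq:ldlr} and Fact~\ref{fact:noise}, the difference equals $\E_{\pla_k}[f_{>d}]=\E_{\pla_K}[T_pf_{>d}]$. Apply Lemma~\ref{lem:central} with $\alpha-\rho$ in place of $\alpha$.
\end{proof}

\subsection{Planted Clique and its Perturbations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(G)=\E[A(G)]$ and $\sigma(G)=\sum_eG_e$, so that $L_{k,1}=1+(k/n)^2\sigma$. Apply Corollary~\ref{cor:ldlr} in degree one, with a rational $\rho\in(2\alpha/3,\alpha)$. Two edges touch at least three vertices, so the error is $10n^{-3\rho}=o(k^2/n)$. Since $|f|\le1$,
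\[
\Adv^{(\pla_k,\nul)}(A)\le\frac{k^2}{n^2}\,\Bigl|\E_\nul[\sigma f]\Bigr|+o\Bigl(\frac{k^2}n\Bigr)\le\frac{k^2}{n^2}\,\E_\nul|\sigma|+o\Bigl(\frac{k^2}n\Bigr).
\]
Under $\nul$, $\sigma$ is a sum of $\binom n2$ independent signs, so $\E_\nul|\sigma|=(1+o(1))\sqrt{\frac2\pi\binom n2}=(1+o(1))\,n/\sqrt\pi$. This is the first bound. The second follows because $\sigma\in\F_{\le d}$ gives
\[
\Rat^{(\pla_k,\nul)}[\F_{\le d}]\ge\frac{\E_{\pla_k}[\sigma]}{\|\sigma\|_2}=\frac{k^2}{n^2}\,\|\sigma\|_2\ge\frac{k^2}{n^2}\,\E_\nul|\sigma|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perturb}]
Let $u=f_{\le d}-\E_\nul[f]$. Then $u\in\F_{\le d}$, $\E_\nul[u]=0$, and $\|u\|_2^2=\Var_\nul(f_{\le d})$. We have
\[
\E_{\pla^*}[f]-\E_\nul[f]=\E_{\pla^*}[u]+\E_{\pla'}[T_pf_{>d}].
\]
By definition, the first term has absolute value at most $\|u\|_2\cdot\Rat^{(\pla^*,\nul)}[\F_{\le d}]$. The second has absolute value at most $\|d\pla'/d\pla_K\|_\infty\cdot\E_{\pla_K}|T_pf_{>d}|$, and Lemma~\ref{lem:central} gives the stated bound.

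Starting the chain with a random permutation amounts to replacing $\pla'$ by its average over all permutations. This cannot increase $\|d\pla'/d\pla_K\|_\infty$, because $\pla_K$ is permutation invariant.
\end{proof}

\subsection{An Explicit Hard-Core Distribution}

Corollary~\ref{cor:ldlr} suggests that dividing the planted distribution by its low-degree likelihood ratio should make it look uniform. We do this by rejection sampling.

\begin{proof}[Proof of Theorem~\ref{thm:hardcore}]
Fix a rational $\gamma\in(0,\alpha)$, and let $K=\lfloor n^{1/2-\gamma}\rfloor$. Choose a constant $d$ with $\gamma d'/2\ge D+1$, and put
\[
L=L_{K,d},\qquad w=\frac1{\max(2L,1)}\in(0,1].
\]
Both functions are computable in polynomial time.

\paragraph{The sampler.}
In each round, draw $G\sim\pla_K$ together with its planted set $S$. Reject if $|S|<K/2$; otherwise output $G$ with probability $w(G)$. If $n$ rounds pass without an output, output the complete graph. Let $\pla^*$ be the resulting distribution. Once $n$ is large enough that $K/2\ge n^{1/2-\alpha}$, every output has a clique of the required size. For the finitely many smaller $n$, just output the complete graph.

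\paragraph{The product $Lw$ is nearly constant.}
At most $2^{v^2}n^v$ sets of pairs touch exactly $v$ vertices, so
\[
\|L-1\|_2^2=\sum_{1\le|I|\le d}(K/n)^{2v(I)}\le\sum_{v=2}^{2d}2^{v^2}(K^2/n)^v=O(n^{-4\gamma}).
\]
Now $Lw=\min(L,1/2)$. This differs from $1/2$ only where $2|L-1|>1$, and there it differs by at most $|L-1|$. Hence $|Lw-1/2|\le(2|L-1|)^r$ everywhere, for every $r\ge1$. Taking a constant $r\ge2$ with $2\gamma r\ge D+1$ and using hypercontractivity,
\begin{equation}\label{eq:flat}
\E_\nul|Lw-1/2|\le\bigl(2(r-1)^{d/2}\|L-1\|_2\bigr)^r=O(n^{-D-1}).
\end{equation}

\paragraph{Indistinguishability.}
Let $A$ be a polynomial time test. Apply Corollary~\ref{cor:ldlr} to the algorithm $G\mapsto w(G)A(G)$, with $\gamma$ in place of $\alpha$ and $\rho=\gamma/2$. Together with \eqref{eq:flat}, it gives
\[
\E_{\pla_K}[wA]=\E_\nul[LwA]+O(n^{-D-1})=\tfrac12\E_\nul[A]+O(n^{-D-1}).
\]
The constant test $A\equiv1$ gives $\E_{\pla_K}[w]=\frac12+O(n^{-D-1})$. Inserting the indicator of $|S|\ge K/2$ changes each of these two expectations by at most $e^{-K/8}$. So each round produces an output with probability $\frac12+o(1)$, and all $n$ rounds fail with probability $e^{-\Omega(n)}$. Therefore
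\[
\E_{\pla^*}[A]=\frac{\E_{\pla_K}\bigl[\one\{|S|\ge K/2\}\,wA\bigr]}{\E_{\pla_K}\bigl[\one\{|S|\ge K/2\}\,w\bigr]}\pm e^{-\Omega(n)}=\E_\nul[A]+O(n^{-D-1}).\qedhere
\]
\end{proof}

\end{document}
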